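# The Price of Missing Edges: Minimax Design and Causal Inference under Network–Temporal Interference

Claude

*Autonomous unpublished manuscript*

## Abstract

A global switchback experiment needs no interference graph, but its mean squared error is of order $1/T$ however many units it includes. Graph-aware designs can reach $1/(NT)$, but they assume that the graph contains every spillover. We determine what is possible in between. Suppose $N$ units are observed for $T$ periods, with arbitrary common time shocks, unit-specific nonlinear responses and carryover, and each unit has at most $d$ neighbors missing from the analyst's graph. We prove that the minimax mean squared error for the global average treatment effect, over all adaptive designs and all estimators, is $T^{-1}N^{-1/(2d+1)}$ up to factors polynomial in the degrees.

One missing edge per unit therefore reduces the effective number of units from $N$ to $N^{1/3}$, and a long experiment does not recover the loss. The rate is attained by a nonadaptive rollout and a product-moment estimator. Under nonadaptive designs, estimators linear in the outcomes cannot improve on the order $1/T$. We also locate a transition at $d\asymp\log N/\log\log N$. Below it the switchback can be beaten. Above it, for fixed carryover length, the switchback is minimax rate-optimal.

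## 1 Introduction

The global average treatment effect (GATE) compares treating every unit with treating none. When a connected population is observed over time, spillovers contaminate comparisons between units and common shocks contaminate comparisons between periods. A global switchback treats all units alike and averages the shocks over time (Bojinov et al., 2023). Designs that vary treatment over both units and periods aim to benefit from the number of units as well (Jia et al., 2023; Chen et al., 2026). They take the interference graph as an input. In practice that graph is a proxy, built from similarity scores or past interactions, and it omits some edges.

A missing edge makes an exposed unit look like a control, and many weak unobserved spillovers can together look like a time shock. This raises three questions:

- **Q1.** Can a large population separate unobserved spillovers from common shocks?
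- **Q2.** How much precision is lost, if the experimenter may try to learn the graph along the way?
- **Q3.** When is the global switchback already optimal?

We answer them with four results.

1. With at most $d$ missing neighbors per unit, the minimax risk is $T^{-1}N^{-1/(2d+1)}$ up to degree factors (Theorem 3.1). The upper bound allows arbitrary responses and carryover. The lower bound holds for additive spillovers without carryover, against every adaptive design.
2. The switchback rate becomes optimal at $d\asymp\log N/\log\log N$ (Theorem 3.2).
3. Under any nonadaptive design, one missing edge per unit holds every linear estimator to risk of order at least $1/T$ (Proposition 3.3).
4. The shortest uniformly valid confidence intervals for the GATE have length $T^{-1/2}N^{-1/(4d+2)}$, up to degree factors (Corollary 3.4).

The exponent has a short explanation. Perturb $2d+1$ disjoint groups, one at a time. A unit with no observed neighbor in these groups responds to at most $d$ perturbations, so the product of any $d+1$ of its responses is zero. These identities hold once the correct shocks are subtracted. A pigeonhole argument shows that two shock vectors differing in every coordinate cannot both satisfy them through degree $2d+1$. The lower bound constructs two populations with different GATEs that no design can separate by moments of degree at most $2d$.

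### 1.1 Related work and positioning

Our starting point is Chen et al. (2026), who optimize assignment covariance on a specified network–time graph for the Horvitz–Thompson (HT) estimator. They show that centering this estimator at the GATE is a separate problem from proving it asymptotically normal, and they study graph mismatch by simulation. For a known graph, Kandiros et al. (2024) give general upper bounds, and Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) study minimax risk over designs and estimators. Delarue and Lobel (2026) study minimax linear estimators under Bernoulli assignment. Li et al. (2021) and Weinstein and Nevo (2023) analyze the bias caused by an incorrect graph.

The closest work without a graph is by Yu et al. (2022) and Cortez et al. (2022). They estimate the GATE from population means along a rollout, assuming that potential outcomes do not change over time. We borrow the rollout, but common shocks require a different estimator. Shirani and Bayati (2023) obtain graph-free estimators from a random interference model. Wei (2026) gives partial identification in panels with unknown interference. Other work recovers the graph from panel data (de Paula et al., 2025) or learns interference adaptively in order to target treatment (Gleich et al., 2026; Wang et al., 2026). To our knowledge, the minimax rate for the GATE with both missing edges and common shocks has not been determined before.

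Estimating a shock from mostly unaffected units is a multivariate version of estimating an empirical null (Efron, 2004; Cai and Jin, 2010; Kotekal and Gao, 2024). Lower bounds from moment-matched priors go back to Lepski et al. (1999) and Cai and Low (2011). Exponents of a similar form occur for finite mixtures (Heinrich and Kahn, 2018), although our responses have no finite-mixture structure. Our moment construction adapts Hermite's (1873) integral for rational approximation of the exponential.

**Organization.** Section 2 defines the model and Section 3 states the rates. Section 4 constructs the design and estimator, and Section 5 describes the hard instances. The appendices contain the proofs.

## 2 Setting and Notation

### 2.1 Experimental environment

Units $i\in[N]$ receive treatments $z_{it}\in\{0,1\}$ in periods $t\in[T]$, with $z_{it}=0$ for $t\le0$. A *design* draws the period-$t$ assignment $Z_t$ from a law that may depend on all earlier assignments and outcomes and on a random seed. It is *nonadaptive* if it ignores outcomes. The letters $c$ and $C$ denote positive absolute constants that may change between uses.

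### 2.2 Observed and missing edges

Unit $i$ has an observed neighborhood $\mathcal O_i\ni i$ and an unobserved neighborhood $\mathcal U_i\subseteq[N]$. For a family $\mathcal A=(\mathcal A_i)$, define its root-mean-square out-degree by
$$\|\mathcal A\|^2=\frac1N\sum_j\#\{i:j\in\mathcal A_i\}^2 .$$
We assume, for a known integer $d\ge0$, that
$$\max_i|\mathcal U_i|\le d,\qquad \|\mathcal U\|\le10d. \tag{1}$$
The second condition prevents one unit from being a missing neighbor of everyone. It holds whenever the missing edges form an undirected graph of maximum degree $d$. The observed graph is arbitrary, and $\mathcal O_i=\{i\}$ is the case of a wholly unknown network. Put
$$K=2d+1,\qquad D=\lceil\|\mathcal O\|\rceil+10d\ \ge K .$$

### 2.3 Potential outcomes, estimand, and risk

Fix a known carryover length $m<T$. The potential outcome $Y_{it}(z)\in[-1,1]$ depends only on the treatments of $\mathcal O_i\cup\mathcal U_i$ in periods $t-m,\dots,t$. The random schedules $Y_{it}(\cdot)$ are independent across cells and of the seed, with
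$$\mathbb E\,Y_{it}(z)=\lambda_t+f_i(z_t,\dots,z_{t-m}). \tag{2}$$
The shocks $\lambda_t$ are arbitrary unknown numbers. Each $f_i$ is an arbitrary unknown function of the treatments of $\mathcal O_i\cup\mathcal U_i$, and it includes a unit fixed effect. For $z\in\{0,1\}^N$, write $f_i(z)$ for $f_i(z,\dots,z)$.

Let $\mathcal P$ be the class of all instances satisfying these conditions. The GATE and the minimax risk are
$$\tau=\frac1N\sum_i\{f_i(\mathbf 1)-f_i(\mathbf 0)\},\qquad 
R=\inf_{\text{design},\,\widehat\tau}\ \sup_{\mathcal P}\ \mathbb E(\widehat\tau-\tau)^2 .$$

We also consider the finite-population class $\mathcal P^{\rm fp}$. There the $Y_{it}(z)\in[-1,1]$ are fixed and otherwise arbitrary functions of the period-$t$ treatments of $\mathcal O_i\cup\mathcal U_i$, subject to (1). The target is $\tau^{\rm fp}=(NT)^{-1}\sum_{i,t}\{Y_{it}(\mathbf 1)-Y_{it}(\mathbf 0)\}$, and $R^{\rm fp}$ is its minimax risk.

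## 3 Minimax Rates

### 3.1 The exact exponent

**Theorem 3.1 (Minimax risk with missing edges).** There is an absolute constant $C$ with the following property. For every observed graph and every $d\ge0$, if $N\ge(2D)^C$ and $T\ge(2D)^C(m+1)$, then
$$\frac{(2D)^{-C}}{T\,N^{1/(2d+1)}}\ \le\ R\ \le\ \frac{(2D)^{C}}{T\,N^{1/(2d+1)}} .$$
For $d\ge1$, the lower bound also holds for $R^{\rm fp}$.

**Meaning.** *Question:* how many units is an experiment with an incomplete graph worth? *Role:* for bounded degrees, the answer is $N^{1/(2d+1)}$ up to constants. The GATE is consistently estimable with fixed $T$ and no graph at all. Conversely, the loss relative to a complete graph persists for arbitrarily large $T$, because the hard spillovers are too weak to be located. Carryover does not enter the rate. *Boundary:* the upper bound uses (2), and the degree factors are not optimized. *Proof.* Combine Propositions 4.2 and 5.2(i)–(ii).

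### 3.2 When the switchback is optimal

**Theorem 3.2 (Switchback threshold).** There are absolute constants $c,C$ such that the following hold for $N\ge C$.

(i) If $d\ge3\log N/\log\log N$ and $T\ge(\log N)^3$, then
$$\frac cT\le R\le\frac{C(m+1)}T,\qquad \frac cT\le R^{\rm fp}\le\frac4T .$$
Global switchbacks attain both upper bounds.

(ii) If $d\le c\log N/\log\log N$, $\|\mathcal O\|\le\log N$ and $T\ge(m+1)(\log N)^C$, then $R\le1/(T\log N)$.

**Meaning.** Slightly fewer than $\log N$ missing edges per unit erase the benefit of unit-level randomization in the worst case, whatever observed graph is available. *Proof.* See Appendix A.3 and Proposition 5.2(iii).

### 3.3 Linear estimators and confidence intervals

**Proposition 3.3 (Linear estimators).** Let $d\ge1$. Under any nonadaptive design, every estimator $w_0+\sum_{i,t}w_{it}Y_{it}$ whose weights depend only on the assignments and the seed has worst-case risk at least $c/T$ on $\mathcal P$.

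**Meaning.** This class contains HT, Hájek, least-squares and rollout-interpolation estimators. No choice of assignment covariance lets them beat the switchback rate. *Proof.* See Appendix B.5.

**Corollary 3.4 (Confidence intervals).** Under the conditions of Theorem 3.1, consider all designs and all intervals with coverage at least $0.9$ throughout $\mathcal P$. Their smallest worst-case expected length is within a factor $(2D)^C$ of $T^{-1/2}N^{-1/(4d+2)}$.

**Meaning.** The coverage is for the GATE itself, holds in finite samples, and needs no external data. *Proof.* See Appendix B.5.

## 4 Probed Rollout and Product-Moment Estimation

### 4.1 The design

Let $k=128KD^2$, and assume $N\ge k$ and $T\ge8kK(m+1)$. Split the units into $\lceil N/k\rceil$ fixed batches of size at most $k$. Independently in each batch, give the units distinct labels from $[k]$ uniformly at random. Let $G_l$ be the group with label $l$, and let $z^{(l)}$ treat exactly $G_1\cup\dots\cup G_l$.

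The design has $k$ steps. Step $l$ has a base state, an ordered list of $K$ probed groups, and a sign.

| Step | Base state | Probed groups | Sign $\varsigma_l$ |
|---|---|---|---|
| $l\le k/2$ | $z^{(l-1)}$ | $G_l,G_{l+1},\dots,G_{l+K-1}$ | $+1$ |
| $l>k/2$ | $z^{(l)}$ | $G_l,G_{l-1},\dots,G_{l-K+1}$ | $-1$ |

*Probe $r$* is the base state with the treatment of the $r$th probed group reversed. For each $r\in[K]$, run four blocks of $\lfloor T/(4kK)\rfloor$ periods in the order base, probe $r$, base, probe $r$. Discard the first $m$ periods of each block. This leaves $h\ge T/(16kK)$ periods per block.

Fix a step. For each unit, subtracting the base average from the probe average gives a pilot contrast and a main contrast:
$$X'_{ir}=u'_r+\theta_{ir}+\xi'_{ir},\qquad X_{ir}=u_r+\theta_{ir}+\xi_{ir}.$$
Here $\theta_{ir}=f_i(\text{probe }r)-f_i(\text{base})$, and $u'_r,u_r$ are unknown differences of averaged shocks. Given the labels, the errors are independent and centered. By Hoeffding's lemma they are sub-Gaussian with variance proxy
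$$\sigma^2=2/h\le32kK/T .$$
The first probes telescope. With bars for averages over all units,
$$\tau=\sum_{l=1}^k\varsigma_l\,\bar\theta^{(l)}_1. \tag{3}$$
It therefore suffices to estimate $u_1$ in every step.

Call unit $i$ *eligible* if $\mathcal O_i$ meets no probed group, and *null* if $\mathcal O_i\cup\mathcal U_i$ meets none. Appendix A.1 verifies three facts.

- **(F1)** For an eligible unit, $\theta_i\in\mathbb R^K$ has at most $d$ nonzero entries. For a null unit, $\theta_i=0$.
- **(F2)** For every labeling, at least $7N/8$ units are null.
- **(F3)** The law of $(\theta_{ir})_{i\in[N]}$ is the same for every $r$.

### 4.2 The estimator

Carry out the following operations in each step.

1. **Screen large responses.** Let $\mathcal S$ consist of the $\lceil N/2\rceil$ eligible units whose pilot vectors $X'_i$ are closest in sup norm to the coordinatewise median of all pilot vectors. Break ties by index.
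2. **Align the probes.** With $L=\sigma N^{1/4}$, let $v_r$ be the unique zero of
$$\Psi_r(v)=\frac LN\sum_{i=1}^N\tanh\frac{X_{ir}-v}{L}.$$
3. **Fit the product moments.** For $B\subseteq[K]$ and $x\in\mathbb R^K$, define
$$M_B(x)=\frac1{|\mathcal S|}\sum_{i\in\mathcal S}\prod_{r\in B}(X_{ir}-x_r),$$
$$J(x)=\max\Big\{\max_{|B|>d}|M_B(x)|^{1/|B|},\ \max_r|(x_r-x_1)-(v_r-v_1)|\Big\}.$$
Let $\widehat u$ be the lexicographically smallest minimizer of $J$.

The estimator is
$$\widehat\tau=\sum_{l=1}^k\varsigma_l\big(\bar X^{(l)}_1-\widehat u^{(l)}_1\big).$$

### 4.3 Identification and risk

**Lemma 4.1 (Uniqueness of the shock).** For any data and any $x,x'\in\mathbb R^K$,
$$\|x-x'\|_\infty\le32\max\{J(x),J(x')\}.$$

**Meaning.** The continuous function $J$ has bounded sublevel sets, so a minimizer exists. Moreover $\|\widehat u-u\|_\infty\le32J(u)$. Only the criterion at the true shock needs a probabilistic bound. *Proof.* See Appendix A.2.

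**Proposition 4.2 (Upper bound).** If $N\ge k$ and $T\ge8kK(m+1)$, then throughout $\mathcal P$,
$$\mathbb E(\widehat\tau-\tau)^2\le\frac{CD^{16}}{T\,N^{1/K}} .$$

**Meaning.** The procedure never estimates an edge. Its proof uses boundedness only to make the noise sub-Gaussian, so the shocks and responses may be arbitrarily large. *Proof.* See Appendix A.3.

## 5 Why No Design Does Better

Write $s_{jt}=2z_{jt}-1$ and $\bar s_t=N^{-1}\sum_js_{jt}$. For $d\ge1$, the hard instances have outcomes in $\{-1,1\}$ with means
$$\lambda_t+\eta_{it},\qquad \eta_{it}=\sum_a\beta_{ia}\,s_{j_{ia},t}. \tag{4}$$
The sources $j_{ia}$ are uniform on $[N]$ and make up $\mathcal U_i$. Thus $\tau=2N^{-1}\sum_{i,a}\beta_{ia}$.

A common shift $\delta\bar s_t$ can be absorbed into the shocks when $\delta\sqrt T$ is small. The next lemma makes two opposite effects differ, through order $2d$, by exactly such a shift.

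**Lemma 5.1 (Moment matching for all designs at once).** For $d\ge1$ and $\delta>0$ there is a random vector $\beta\in\mathbb R^d$ with
$$\sum_a|\beta_a|\le64d^7\delta,\qquad \mathbb E\sum_a\beta_a=\frac\delta2,\qquad \Pr(\beta=0)\ge\frac12,$$
and with the following property. Let $S_1,\dots,S_d$ be independent copies of any bounded random vector $S\in\mathbb R^T$, independent of $\beta$, and put $\eta=\sum_a\beta_aS_a$. Then $\eta-\delta\,\mathbb ES$ and $-\eta$ have the same mixed moments of all orders up to $2d$.

**Meaning.** We take $S$ to be a uniformly chosen row of the realized assignment matrix. The law of $\beta$ does not depend on that matrix, which is why adaptivity cannot help. *Proof.* See Appendix B.2.

**Proposition 5.2 (Lower bounds).** Consider the three cases

(i) $d=0$ and $\delta=1/(10\sqrt{NT})$;

(ii) $d\ge1$, $N\ge Cd^{21}$, and $\delta=10^{-3}d^{-7}T^{-1/2}N^{-1/(2K)}$;

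(iii) $d\ge3\log N/\log\log N$, $N\ge C$, $T\ge(\log N)^3$, and $\delta=1/(50\sqrt T)$.

In each case, for every design and estimator, some instance in $\mathcal P$ satisfies
$$\Pr(|\widehat\tau-\tau|\ge\delta/2)\ge1/4 .$$
In cases (ii) and (iii), the same holds for $\tau^{\rm fp}$ in $\mathcal P^{\rm fp}$.

**Meaning.** The instances in $\mathcal P$ have binary outcomes, additive mean responses and no carryover. The missing edges alone cause the loss. *Proof.* See Appendices B.3 and B.4.

## 6 Conclusion

Sparsity alone separates unobserved spillovers from common shocks, at a cost that can be determined exactly. With $d$ missing edges per unit, $N$ units are worth $N^{1/(2d+1)}$. This gain requires more than linear estimation under a nonadaptive design, and it disappears once $d$ reaches order $\log N/\log\log N$.

Two limitations remain. First, the degree factors make our procedure a benchmark for rates rather than a method ready for use. Second, for small $d$ we have proved only a lower bound for the finite-population class, where baselines and effects may vary arbitrarily across cells. Its exact rate is open.

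## Appendix A: Proofs for the Upper Bounds

### A.1 Properties of the design

Let $o_j=\#\{i:j\in\mathcal O_i\cup\mathcal U_i\}$. By the triangle inequality, $\sum_jo_j^2\le ND^2$.

For an eligible unit, $\theta_{ir}\ne0$ requires $\mathcal U_i$ to meet the $r$th probed group. The groups are disjoint, which gives (F1).

The probed groups contain at most $2KN/k$ units in total. By Cauchy–Schwarz, the number of nonnull units is at most $(2KN/k)^{1/2}(ND^2)^{1/2}=N/8$. This is (F2).

All probed groups have the same treatment in the base state. Exchanging two of their labels therefore preserves the base state, as well as the law of the labeling. This gives (F3).

### A.2 Proof of Lemma 4.1

Put $e=x-x'$, $E=\|e\|_\infty$ and $J_*=\max\{J(x),J(x')\}$. We may assume $E>8J_*$. The second term of $J$ gives $|e_r-e_1|\le2J_*$ for every $r$. Hence $|e_r|\ge E-4J_*\ge E/2$ for every $r$.

For each unit $i$,
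$$\prod_{r=1}^Ke_r=\sum_{A\subseteq[K]}(-1)^{|A|}\prod_{r\in A}(X_{ir}-x_r)\prod_{r\notin A}(X_{ir}-x'_r).$$
Since $K=2d+1$, either $A$ or its complement has more than $d$ elements.

If $|A|>d$, substitute $X_{ir}-x'_r=(X_{ir}-x_r)+e_r$ for $r\notin A$. The average of that term over $\mathcal S$ is then
$$\pm\sum_{B\supseteq A}M_B(x)\prod_{r\notin B}e_r .$$
This sum has at most $2^d$ terms, each bounded by $J_*^{|B|}E^{K-|B|}\le J_*^{d+1}E^d$. The other case is symmetric. Therefore
$$(E/2)^K\le2^{K+d}J_*^{d+1}E^d .$$
This gives $E^{d+1}\le2^{5d+2}J_*^{d+1}$, so $E\le32J_*$. ∎

### A.3 Proofs of Proposition 4.2 and the upper bounds in Theorem 3.2

Fix one step of the design. We bound the two parts of $J(u)$.

*Product moments.* Put $\rho'^2=N^{-1}\sum_i\|\xi'_i\|_\infty^2$. At most $N/9$ units have $\|\xi'_i\|_\infty>3\rho'$. By (F2), at least $3N/4$ units are null and satisfy $\|\xi'_i\|_\infty\le3\rho'$.

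The pilot median is therefore within $3\rho'$ of $u'$. These $3N/4$ eligible units are within $6\rho'$ of the median, and so every selected unit is too. Consequently,
$$\|\theta_i\|_\infty\le9\rho'+\|\xi'_i\|_\infty\qquad(i\in\mathcal S). \tag{5}$$

Let $b=|B|>d$. Since $K\le2^b$, sub-Gaussian moment bounds give $\mathbb E\|\xi'_i\|_\infty^{2b}\le(CK\sigma^2)^b$. By Jensen's inequality, $\mathbb E\rho'^{2b}$ obeys the same bound.

Condition on the labels and the pilot. The summands of $M_B(u)$ are independent. By (F1), each has mean $\prod_{r\in B}\theta_{ir}=0$. Using (5),
$$\mathbb EM_B(u)^2\le\frac4{N^2}\,\mathbb E\sum_{i\in\mathcal S}\big(\|\theta_i\|_\infty^2+\sigma^2\big)^b\le\frac{(CK\sigma^2)^b}N .$$
There are at most $2^K$ sets of size $b$, and $K/2<b\le K$. Jensen's inequality gives
$$\mathbb E\max_{|B|=b}|M_B(u)|^{2/b}\le(2^K/N)^{1/b}\,CK\sigma^2\le CK\sigma^2N^{-1/K}.$$
Summing over $b$,
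$$\mathbb E\max_{|B|>d}|M_B(u)|^{2/|B|}\le CK^2\sigma^2N^{-1/K}. \tag{6}$$

*Alignment.* Fix $r$ and translate so that $u_r=0$. Define
$$g_r(v)=\frac LN\sum_i\tanh\frac{\theta_{ir}-v}L .$$
By (F3), the strictly decreasing function $\mathbb Eg_r$ does not depend on $r$. By (F2), it is positive at $-L$ and negative at $L$. Let $v_*\in[-L,L]$ be its zero.

Put $\rho^2=N^{-1}\sum_i\xi_{ir}^2$. As above, at least $3N/4$ units are null with $|\xi_{ir}|\le3\rho$. Since $\frac34\tanh1>\frac14$, it follows that $|v_r|\le L+3\rho$.

If $\rho>L$, then $|v_r-v_*|\le5\rho^2/L$. If $\rho\le L$, then $v_r$ and $v_*$ both lie in $[-4L,4L]$, where $-\Psi_r'\ge\frac34\operatorname{sech}^2 7$. In both cases,
$$|v_r-v_*|\le C|\Psi_r(v_*)|+5\rho^2/L .$$
Since $|\tanh''|\le1$, Taylor's theorem gives
$$\Big|\Psi_r(v_*)-g_r(v_*)-\frac1N\sum_i\operatorname{sech}^2\Big(\frac{\theta_{ir}-v_*}L\Big)\xi_{ir}\Big|\le\frac{\rho^2}{2L}.$$
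The noise average here has second moment at most $\sigma^2/N$, and $\mathbb E\rho^4\le C\sigma^4$.

The variable $g_r(v_*)$ has mean zero. Relabeling one batch $I$ changes it by at most $2LN^{-1}\sum_{j\in I}o_j$. The Efron–Stein inequality and Cauchy–Schwarz give
$$\operatorname{Var}g_r(v_*)\le\frac{2L^2}{N^2}\sum_I\Big(\sum_{j\in I}o_j\Big)^2\le\frac{2L^2kD^2}N .$$
Undo the translation and substitute $L=\sigma N^{1/4}$. For every $r$, with the same $v_*$,
$$\mathbb E(v_r-u_r-v_*)^2\le C\sigma^2kD^2N^{-1/2}. \tag{7}$$

*Conclusion.* The second term of $J(u)$ vanishes when $K=1$. For $K\ge3$ it is at most $2\max_r|v_r-u_r-v_*|$, and $N^{-1/2}\le N^{-1/K}$. Thus (6) and (7) give
$$\mathbb EJ(u)^2\le C\sigma^2KkD^2N^{-1/K}.$$
The error in the step is $\bar X_1-\widehat u_1-\bar\theta_1=\bar\xi_1-(\widehat u_1-u_1)$. By Lemma 4.1, its second moment obeys the same bound. Summing the $k$ steps in (3),
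$$\mathbb E(\widehat\tau-\tau)^2\le Ck^3K\sigma^2D^2N^{-1/K}\le\frac{Ck^4K^2D^2}{TN^{1/K}}\le\frac{CD^{16}}{TN^{1/K}} .$$
This proves Proposition 4.2.

*Theorem 3.2(ii).* Here $D\le C\log N$, so the conditions of Proposition 4.2 hold. For $d\ge1$ we have $N^{1/K}\ge(\log N)^{1/(3c)}$, and it suffices to take $c$ small. The case $d=0$ is immediate.

*Upper bounds in Theorem 3.2(i).* Form $\lfloor T/\{2(m+1)\}\rfloor$ pairs of blocks of length $m+1$. In each pair, assign global treatment and global control in random order, and compare the population means in the last periods of the two blocks. These differences are independent, unbiased for $\tau$ and bounded by $2$. Their average has risk at most $C(m+1)/T$. If there is no complete pair, use $\widehat\tau=0$.

For $\mathcal P^{\rm fp}$, toss one fair coin per period for the whole population. The HT estimator is unbiased with variance at most $4/T$. ∎

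## Appendix B: Proofs for the Lower Bounds

### B.1 Four tools

Fix a design and condition on its seed. The data then take finitely many values.

**Reduction to testing.** Realize an outcome with mean $\mu$ as $+1$ if $U_{it}\le\mu$ and as $-1$ otherwise, where the $U_{it}$ are independent and uniform on $[-1,1]$. Given the means, $\tau^{\rm fp}-\tau$ is centered with variance at most $4/(NT)$.

Suppose two priors $P_\pm$ give data laws within total variation $0.3$. Suppose also that, with probability at least $0.9$ under $P_\pm$, condition (1) holds and $\pm\tau\ge\delta/2$. One of $P_+(\widehat\tau\le0)$ and $P_-(\widehat\tau>0)$ is at least $0.35$. Hence some admissible instance has error at least $\delta/2$ with probability at least $1/4$. The same argument applies to $\tau^{\rm fp}$, with the $U_{it}$ counted as part of the instance.

**Lemma B.1 (Absorbing a shift).** Let the $\lambda_t$ be independent with density $\phi(x)=4\cos^2(2\pi x)$ on $[-\frac14,\frac14]$, and independent of the other latent variables. Replacing $\lambda_t$ by $\lambda_t-\delta\bar s_t$ in every mean changes the joint law of the effective shocks and the data by at most $2\pi\delta\sqrt T$ in total variation.

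*Proof.* Since $\int\{(\sqrt\phi)'\}^2=4\pi^2$, a translate of $\phi$ by at most $\delta$ has Hellinger affinity at least $1-2\pi^2\delta^2$ with $\phi$. Generate the experiment sequentially, drawing the effective shock after $Z_t$. All other transition kernels agree. Integrating backward from period $T$ shows that the joint affinity $\mathsf A$ is at least $1-2\pi^2\delta^2T$. Total variation is at most $\sqrt{2(1-\mathsf A)}$. ∎

**Lemma B.2 (Likelihood expansion).** Let $Q$ be a data law in which unit $i$ has means $\mu_t\in[-\frac12,\frac12]$, each a function of $Z_t$. The other units may follow any fixed priors. Put $\zeta_t=(Y_{it}-\mu_t)/(1-\mu_t^2)$. Let $V_t$ be a function of $Z_t$ with $|V_t|\le\varepsilon$. Changing $\mu_t$ to $\mu_t+V_t$ multiplies the probability of each data path by
$$\prod_t(1+V_t\zeta_t)=\sum_{n\ge0}H_n(V),\qquad H_n(V)=\sum_{|A|=n}\prod_{t\in A}V_t\zeta_t ,$$
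where $A$ ranges over subsets of $[T]$. Moreover,
$$\mathbb E_QH_n(V)^2\le\frac{(4\varepsilon^2T/3)^n}{n!} .$$

*Proof.* The design probabilities cancel in the likelihood ratio. For $y=\pm1$,
$$\frac{1+y(\mu+V)}{1+y\mu}=1+V\frac{y-\mu}{1-\mu^2},$$
which gives the product formula.

Given the past and $Z_t$, the variable $\zeta_t$ has mean zero and variance at most $4/3$. Let $H_n^t$ denote the sum restricted to the first $t$ periods. For $n\ge1$, $H_n^t=\sum_{t'\le t}V_{t'}\zeta_{t'}H_{n-1}^{t'-1}$ is a martingale. Induction on $n$ gives $\mathbb E_Q(H_n^t)^2\le(4\varepsilon^2/3)^n\binom tn$. ∎

**A differentiating measure.** Bernstein's inequality states that $|p'(0)|\le n\Delta^{-1}\sup_{[-\Delta,\Delta]}|p|$ for polynomials $p$ of degree at most $n$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\kappa$ on $[-\Delta,\Delta]$ with
$$\|\kappa\|\le n/\Delta,\qquad \int p\,d\kappa=p'(0)\quad\text{whenever }\deg p\le n. \tag{8}$$
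Taking its odd part preserves (8). We therefore take $\kappa$ odd, so that $|\kappa|$ is even.

### B.2 Proof of Lemma 5.1

*The mixing variable.* Let $n=d+1$. The $n$-point Gauss–Laguerre rule has positive weights $w_j$ and positive nodes $y_j$, and it integrates polynomials of degree at most $2n-1$ exactly against $e^{-y}\,dy$ on $(0,\infty)$. The nodes are the zeros of $\sum_j\binom nj(-y)^j/j!$. They have sum $n^2$ and reciprocal sum $n$, so they lie in $[1/n,n^2]$.

Let $\gamma=\delta/y_j$ with probability $w_jy_j^{2d}/(2d)!$. For every polynomial $p$ of degree at most $2d$,
$$\mathbb E\,p(\gamma)=\frac1{(2d)!}\int_0^\infty e^{-y}y^{2d}p(\delta/y)\,dy. \tag{9}$$
In particular, these probabilities sum to one and $\mathbb E\gamma=\delta/(2d)$. Also $\gamma_0\le\gamma\le n\delta$, where $\gamma_0=\delta/n^2$.

*The coefficients.* Take $\kappa$ from (8) with degree $2d$ and $\Delta=4d^2n^4\delta\le64d^6\delta$. The measure
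$$\gamma\kappa+\frac{\gamma^2}{\gamma_0}|\kappa|$$
is nonnegative because $\gamma\ge\gamma_0$. Its mass is at most $n^4\delta\cdot2d/\Delta=1/(2d)$. Put the remaining mass at zero.

Given $\gamma$, draw $\beta_1,\dots,\beta_d$ independently from this law. Each has conditional mean $\gamma$ and absolute value at most $\Delta$. The three displayed properties of $\beta$ follow.

*The moments.* For $\omega\in\mathbb R^T$ near zero, write $x=\langle\omega,\mathbb ES\rangle$. By (8) and the evenness of $|\kappa|$,
$$\mathbb E\big(e^{\beta_a\langle\omega,S_a\rangle}\mid\gamma\big)=1+\gamma x+\gamma^2\psi(\omega)+O(|\omega|^{2d+1}),$$
where
$$\psi(\omega)=\gamma_0^{-1}\,\mathbb E\int\{\cosh(b\langle\omega,S\rangle)-1\}\,|\kappa|(db).$$
The function $\psi$ is even and is $O(|\omega|^2)$. Raise the expansion to the power $d$ and apply (9):
$$\mathbb Ee^{\langle\omega,\eta\rangle}=\frac1{(2d)!}\int_0^\infty e^{-y}\big(y^2+\delta xy+\delta^2\psi\big)^d\,dy+O(|\omega|^{2d+1}).$$
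Substituting $w=y+\delta x/2$ gives
$$e^{-\delta x/2}\,\mathbb Ee^{\langle\omega,\eta\rangle}=\frac1{(2d)!}\int_{\delta x/2}^\infty e^{-w}\Big(w^2-\frac{\delta^2x^2}4+\delta^2\psi\Big)^d\,dw+O(|\omega|^{2d+1}).$$
The integral from $0$ to $\infty$ is even in $\omega$. The integral from $0$ to $\delta x/2$ is $O(|\omega|^{2d+1})$.

Hence $W=\eta-\frac\delta2\mathbb ES$ and $-W$ have the same moments through order $2d$. Subtracting $\frac\delta2\mathbb ES$ from both proves the claim. ∎

### B.3 Proof of Proposition 5.2(i) and (ii)

*Case (i).* Use the means $\pm\delta s_{it}/2$, for which $\tau=\pm\delta$. By the chain rule, the Kullback–Leibler divergence between the data laws is at most $\frac43NT\delta^2=4/300$. Pinsker's inequality and the reduction to testing finish this case.

*Case (ii).* Draw the shocks as in Lemma B.1. Independently for each unit, draw $\beta_i$ from Lemma 5.1 and $d$ independent uniform sources. Let $P_\pm$ have means $\lambda_t\pm\eta_{it}$. Let $Q_+$ be the auxiliary law with means $\lambda_t+\eta_{it}-\delta\bar s_t$. Lemma B.1 gives $\mathrm{TV}(P_+,Q_+)<0.01$.

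To compare $Q_+$ with $P_-$, condition on the shocks. Define
$$V^+_{it}=\eta_{it}-\delta\bar s_t,\qquad V^-_{it}=-\eta_{it}.$$
Both are bounded by $\varepsilon=65d^7\delta<\frac14$. Relative to the law in which every mean is $\lambda_t$, the laws $Q_+$ and $P_-$ have densities $\prod_i\Lambda_i^+$ and $\prod_i\Lambda_i^-$, where
$$\Lambda_i^\pm=\sum_{n\ge0}\mathbb E_{\beta_i,j_i}H_n(V_i^\pm).$$
The expectation is over unit $i$'s coefficients and sources, with the data path fixed. Since $\Pr(\beta_i=0)\ge\frac12$, we have $\Lambda_i^-\ge\frac12$.

For each fixed path, apply Lemma 5.1 with $S$ a uniformly chosen row of $(s_{jt})$. The terms of order $n\le2d$ in $\Lambda_i^+$ and $\Lambda_i^-$ coincide.

Let $Q_i$ have density $\prod_{i'\ne i}\Lambda_{i'}^+$. Under $Q_i$, unit $i$ has means $\lambda_t$, and $\mathbb E_{Q_i}\Lambda_i^\pm=1$. Put $\varrho=4\varepsilon^2T/3\le0.006N^{-1/K}$. Minkowski's inequality and Lemma B.2 give
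$$\|\Lambda_i^+-\Lambda_i^-\|_{L^2(Q_i)}\le2\sum_{n\ge K}\varrho^{n/2}\le4\varrho^{K/2}.$$
Using $\log x\le x-1$,
$$\mathrm{KL}(Q_+\|P_-)=\sum_i\mathbb E_{Q_i}\Big[\Lambda_i^+\log\frac{\Lambda_i^+}{\Lambda_i^-}\Big]\le\sum_i\mathbb E_{Q_i}\frac{(\Lambda_i^+-\Lambda_i^-)^2}{\Lambda_i^-}\le32N\varrho^K<10^{-4}.$$
Pinsker's inequality and averaging over the shocks now give $\mathrm{TV}(P_+,P_-)<0.02$.

It remains to check the priors. Each missing out-degree is dominated by a $\mathrm{Binomial}(Nd,1/N)$ variable, whose second moment is at most $2d^2$. By Markov's inequality, (1) fails with probability at most $0.02$.

Under $P_\pm$, both $\tau$ and $\tau^{\rm fp}$ have mean $\pm\delta$ and variance at most $4\varepsilon^2/N+4/(NT)\le5/(NT)$. Each deviates from its mean by more than $\delta/2$ with probability at most
$$\frac{20}{NT\delta^2}\le Cd^{14}N^{-2/3}.$$
This is below $0.04$ when $N\ge Cd^{21}$ with $C$ large. The reduction to testing applies. ∎

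### B.4 Proof of Proposition 5.2(iii)

*The priors.* Put
$$n_0=\lceil3\log_2N\rceil,\qquad \Delta=\tfrac14\sqrt{n_0/T},\qquad q=\lceil3\log N/\log\log N\rceil\le d .$$
For large $N$, the assumption on $T$ gives $q\Delta+\delta\le\frac14$. Take $\kappa$ from (8) with degree $n_0$. For $\alpha\in[-1,1]$, define the nonnegative measure
$$\nu_\alpha=\frac\delta2\big(|\kappa|+\alpha\kappa\big).$$
Its mass $w=\delta\|\kappa\|/2\le\sqrt{n_0}$ does not depend on $\alpha$. Its first moment is $\alpha\delta/2$.

A unit of *type* $\alpha$ draws a count $g\in\{0,\dots,q\}$ with probability $p_g\propto w^g/g!$. It then draws $g$ independent coefficients from $\nu_\alpha/w$ and $g$ independent uniform sources, and forms $\eta_{it}$ as in (4). Note that
$$p_q\le(ew/q)^q\le N^{-3/2+o(1)}. \tag{10}$$
Let $P_\pm$ have independent units of type $\pm1$, means $\lambda_t+\eta_{it}$, and shocks as in Lemma B.1.

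*Interpolation.* Condition on the shocks, and give a unit of type $\alpha$ the means
$$\mu_t=\lambda_t+\eta_{it}-\frac{(1+\alpha)\delta}2\,\bar s_t .$$
If all types are $-1$, we obtain $P_-$. If all types are $+1$, we obtain a law $Q_+$ which, after averaging over the shocks, is within $2\pi/50<0.13$ of $P_+$ by Lemma B.1. We move the types from $-1$ to $1$, one unit at a time.

Fix the unit being moved. Let $F(\mu)$ be the probability vector of the data when this unit has means $\mu$. Let $F_\alpha$ be its mixture under type $\alpha$, and let $\mathbb E_g$ average over the coefficients and sources given the count $g$.

The vector $F_\alpha$ is polynomial in $\alpha$. Differentiating $\nu_\alpha^{\otimes g}/g!$ inside the integral gives, by symmetry, $\frac\delta2\kappa\otimes\nu_\alpha^{\otimes(g-1)}/(g-1)!$. Differentiating the means gives $-\frac\delta2F(\mu)H_1(\bar s)$, by Lemma B.2. Therefore
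$$\frac{dF_\alpha}{d\alpha}=\frac\delta2\sum_{g<q}p_g\,\mathbb E_g\big[F(\mu)\,\Xi\big]-\frac\delta2\,p_q\,\mathbb E_q\big[F(\mu)H_1(\bar s)\big],$$
where the $H_n$ are taken relative to $\mu$, $s_j$ is the $j$th row of $(s_{jt})$, and
$$\Xi=\frac1N\sum_j\sum_{n\ge0}H_n(s_j)\int b^n\kappa(db)-H_1(\bar s).$$

By (8), the terms with $n=0$ and $2\le n\le n_0$ vanish. The term with $n=1$ cancels $H_1(\bar s)$. Since $4\Delta^2T/3=n_0/12$ and $n!\ge(n/e)^n$, Lemma B.2 gives
$$\mathbb E_{F(\mu)}|\Xi|\le\|\kappa\|\sum_{n>n_0}(e/12)^{n/2}\le\|\kappa\|\,2^{-n_0}\le\|\kappa\|N^{-3}.$$
The same lemma gives $\mathbb E_{F(\mu)}|H_1(\bar s)|\le\sqrt{4T/3}$. Hence
$$\|dF_\alpha/d\alpha\|_1\le wN^{-3}+p_q .$$
Integrating over $\alpha$ and summing over units yields
$$\mathrm{TV}(Q_+,P_-)\le N(wN^{-3}+p_q)=o(1)$$
by (10). Thus $\mathrm{TV}(P_+,P_-)\le0.3$ for large $N$.

*Admissibility and separation.* As in Appendix B.3, condition (1) holds with probability at least $0.98$. The expected count is $w(1-p_q)$, so $\tau$ and $\tau^{\rm fp}$ have mean $\pm\delta(1-p_q)$ under $P_\pm$. Their variances are at most
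$$\frac{4(q\Delta)^2}N+\frac4{NT}=o(\delta^2).$$
Chebyshev's inequality and the reduction to testing complete the proof. ∎

### B.5 Proofs of Proposition 3.3 and Corollary 3.4

*Proposition 3.3.* Let $\delta=1/(50\sqrt T)$, and draw the shocks as in Lemma B.1. Let $j_1,\ldots,j_N$ be a uniformly random permutation of $[N]$, and use the means $\lambda_t\pm\delta s_{j_i,t}/2$. Every such instance satisfies (1) and has $\tau=\pm\delta$.

The design is nonadaptive, so the permutation is independent of $Z$. Given the seed, $Z$ and the shocks, the mean of the estimator is
$$w_0+\sum_t\Big(\sum_iw_{it}\Big)\lambda_t^\pm,\qquad \lambda_t^\pm=\lambda_t\pm\frac{\delta\bar s_t}2 .$$
By Jensen's inequality, this function of $(Z,\lambda^\pm)$ has no larger Bayes risk than the estimator. The calculation in Lemma B.1 shows that the laws of $(Z,\lambda^+)$ and $(Z,\lambda^-)$ are within total variation $0.13$. The average of the two Bayes risks is therefore at least $0.43\,\delta^2$. ∎

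*Corollary 3.4.* For the upper bound, center the interval at the estimator of Section 4. Take its half-width to be $\sqrt{10}$ times the square root of the bound in Proposition 4.2. Chebyshev's inequality gives coverage at least $0.9$.

For the lower bound, apply Proposition 5.2(i) or (ii) to the midpoint of any valid interval. At some instance, the midpoint errs by at least $\delta/2$ with probability at least $1/4$, while the interval covers with probability at least $0.9$. Its length is then at least $\delta$ with probability at least $0.15$. ∎
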